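\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,url}

\newcommand{\s}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\matr}[1]{\mathbb{M}_{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\car}{\mathsf{char}}
\DeclareMathOperator{\Symm}{\mathsf{Sym}}
\DeclareMathOperator{\Skew}{\mathsf{Skew}}
\DeclareMathOperator{\Symd}{\mathsf{Symd}}
\DeclareMathOperator{\T}{\mathsf{T}}
\DeclareMathOperator{\N}{\mathsf{N}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Trd}{\mathsf{Trd}}
\DeclareMathOperator{\diag}{\mathsf{diag}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
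\newtheorem{rem}[thm]{Remark}

\title[Decomposability in capacity four]{A short proof of the decomposability criterion for involutions of capacity four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Becher, Grenier-Boley and Tignol showed that a quadratic Pfister form decides whether an algebra with involution of capacity four is a tensor product of quaternion algebras with involution. We give a short proof of their theorem in its full generality. The implication that required a study of hyperbolic involutions is deduced here from one identity for hermitian $4\times4$ matrices and the fact that a vector space is not the union of two proper subspaces.

\smallskip\noindent
\emph{Classification (MSC 2020):} 11E04, 11E81, 16K20, 16W10
\end{abstract}

\maketitle

\section{Introduction}

An algebra with involution $(A,\s)$ is \emph{totally decomposable} if $A$ is the tensor product, over its centre, of $\s$-stable quaternion subalgebras. Among algebras of $2$-power degree, this property can first fail in degree~$4$ for orthogonal and unitary involutions, and in degree~$8$ for symplectic ones. These are the involutions of capacity four. Becher, Grenier-Boley and Tignol \cite{BGT} found that in all three cases the obstruction is a single Pfister form. Our purpose is to give a simpler proof of their result, which reads as follows.

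\begin{mt}
Let $(A,\s)$ be a central simple algebra with involution over a field $F$, of one of the following three sorts:
\begin{enumerate}
\item[$n=1:$] orthogonal of degree $4$, with $\car F\neq2$;
\item[$n=2:$] unitary of degree $4$;
\item[$n=3:$] symplectic of degree $8$.
\end{enumerate}
There is a quadratic $n$-fold Pfister form $\Pf_\s$ over $F$, unique up to isometry, such that for every field extension $F'/F$,
\[
(\Pf_\s)_{F'}\text{ is hyperbolic}\iff (A,\s)_{F'}\text{ is totally decomposable}.
\]
\end{mt}

For $n=2$ the centre of $A$ is a quadratic \'etale $F$-algebra, which may be split. Thus $\dim_FA=2^{n+3}$ in each case.

Decomposability criteria were obtained earlier by Knus--Parimala--Sridharan \cite{KPS} for $n=1$, by Karpenko--Qu\'eguiner \cite{KQ} for $n=2$, and by Garibaldi--Parimala--Tignol \cite{GPT} for $n=3$ and $\car F\neq2$. The uniform proof in \cite{BGT}, which builds on \cite{GPT} and \cite{RST}, starts from a biquadratic \'etale algebra $L$ of symmetric elements, supplied by \cite[Theorem~7.4]{BGT18}. This algebra gives a decomposition
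\[
\Symd(\s)=L\oplus W_1\oplus W_2\oplus W_3,
\]
and each $W_i$ carries a quadratic map $\vf_i$ which, after scaling, is a Pfister form. The difficulty is to show that these maps are isotropic when $(A,\s)$ has a decomposition that bears no relation to $L$. In \cite{BGT} this is done by making $\s$ hyperbolic over a carefully chosen function field and analysing hyperbolic involutions, which takes Sections~5 and~6 of that paper. In characteristic~$2$, Tignol \cite{Tig} later found a shorter route: he computes the Witt class of the second trace form and applies the Arason--Pfister Hauptsatz to see that the Pfister form does not depend on $L$. That argument is specific to characteristic~$2$.

We keep the construction of the form and treat the difficult implication by linear algebra. A decomposition of $(A,\s)$ provides a subspace $V$ of $\Symd(\s)$, of dimension at least $3$, whose elements satisfy quadratic equations. In Lemma~\ref{L:key} we show that the components $w_i\in W_i$ of $x\in V$ satisfy
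\[
\vf_i(w_i)=\lambda_j(x)\lambda_k(x)\qquad\text{for }\{i,j,k\}=\{1,2,3\},
\]
where $\lambda_1,\lambda_2,\lambda_3$ are linear maps on $V$ of rank at most one. If the $\vf_i$ are anisotropic, this forces $\dim V\leq2$ (Proposition~\ref{P:dec-iso}). The identity and this use of it are the main new points. They were suggested by the equations for rank one elements in a cubic Jordan algebra, together with the passage from quartic to cubic Jordan algebras due to Allison--Faulkner \cite[Theorem~5.4]{AF}. No Jordan theory enters the proof.

All computations take place in a matrix model, set up in Section~\ref{S:alg}, which is also used in \cite{Tig}. In Section~\ref{S:biq} we give a short proof that $L$ exists, so that we need not import this from \cite{BGT18} as the earlier proofs do. Section~\ref{S:Pf} constructs the Pfister form, and Section~\ref{S:dec} proves the Main Theorem. Beyond the basic theory of central simple algebras and involutions, we use Hurwitz's theorem on composition algebras and the fact that isotropic Pfister forms are hyperbolic. The Subform Theorem is needed only for uniqueness.

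\section{Algebras with involution}\label{S:alg}

In this section we fix notation and describe $(A,\s)$ by matrices over an algebraic closure $\Omega$ of $F$. Terminology follows \cite[\S2]{BOI}. Orthogonal involutions are considered only when $\car F\neq2$. A quadratic form is \emph{nonsingular} if its polar form is nondegenerate.

For a central simple $F$-algebra with involution $(B,\rho)$, let $\Symm(\rho)$ and $\Skew(\rho)$ be the spaces of symmetric and of skew-symmetric elements, and let $\Symd(\rho)=\{x+\rho(x)\mid x\in B\}$. For $x\in\Symd(\rho)$, let $\chi_x$ be the reduced characteristic polynomial of $x$ if $\rho$ is orthogonal or unitary. If $\rho$ is symplectic, let $\chi_x$ be the monic square root of that polynomial, known as the Pfaffian characteristic polynomial. In all cases $\chi_x\in F[X]$ and $\chi_x(x)=0$; see \cite[(2.9), (2.10), (2.16)]{BOI}. The degree $d$ of $\chi_x$ is the \emph{capacity} of $(B,\rho)$. The coefficient of $X^{d-m}$ is a form of degree $m$ in $x$, compatible with scalar extension.

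From now on $(A,\s)$ and $n$ are as in the Main Theorem. We put $J=\Symd(\s)$ and write
\[
\chi_x=X^4-c_1(x)X^3+c_2(x)X^2-c_3(x)X+c_4(x)\qquad\text{for }x\in J_\Omega.
\]

For $n=1,2,3$ respectively, let $C$ be $\Omega$, $\Omega\times\Omega$ or $\matr2(\Omega)$, and let $c\mapsto\ovl c$ be the identity, the exchange of factors or the adjugate map. The trace $\T(c)=c+\ovl c$ maps $C$ onto $\Omega$, and the norm $\N(c)=c\ovl c=\ovl cc$ is a nonsingular multiplicative quadratic form of dimension $2^{n-1}$. We have
\[
\T(cd)=\T(dc)\qquad\text{and}\qquad\N(c+d)=\N(c)+\N(d)+\T(c\ovl d).
\]
We equip $\matr4(C)$ with the involution $x\mapsto\ovl x^{\,\tp}$ and number rows and columns by $0,1,2,3$. Let $\eps_0,\dots,\eps_3$ be the diagonal matrix units and $D=\Omega\eps_0\oplus\dots\oplus\Omega\eps_3$.

\begin{lem}\label{L:model}
For every \'etale $F$-subalgebra $E\subseteq\Symm(\s)$, there is an isomorphism of algebras with involution $A_\Omega\simeq\matr4(C)$ that maps $E$ into $D$.
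\end{lem}

\begin{proof}
The algebra $E_\Omega$ is spanned by orthogonal symmetric idempotents with sum~$1$. If $n=1$ (resp.\ $n=3$), then $\s_\Omega$ is adjoint to a nondegenerate symmetric (resp.\ alternating) bilinear form, and the underlying space is the orthogonal sum of the images of these idempotents. Choose an orthonormal (resp.\ symplectic) basis in each summand. This gives the isomorphism, where for $n=3$ we cut matrices into $2\times2$ blocks according to the hyperbolic pairs.

If $n=2$, then $A_\Omega\simeq\matr4(\Omega)\times\matr4(\Omega)=\matr4(C)$, with the involution $(x,y)\mapsto(y^\tp,x^\tp)$. The idempotents have the form $(e,e^\tp)$. They become diagonal after conjugation by a suitable element $(g,(g^\tp)^{-1})$, and this conjugation commutes with the involution.
\end{proof}

We treat such an isomorphism as an identification. Then $J_\Omega$ consists of the matrices $x=(x_{rs})$ with $x_{sr}=\ovl{x_{rs}}$ whose diagonal entries $x_r=x_{rr}$ lie in $\Omega$.

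\begin{lem}\label{L:coeff}
For $x\in J_\Omega$ we have
\[
c_1(x)=\sum_rx_r\qquad\text{and}\qquad c_2(x)=\sum_{r<s}\bigl(x_rx_s-\N(x_{rs})\bigr).
\]
If the diagonal of $x$ is zero, then $c_3(x)=\sum_{r<s<t}\T(x_{rs}x_{st}x_{tr})$.
\end{lem}

\begin{proof}
For $n\leq2$ these are the usual sums of principal minors. For $n=3$, the polynomial $\chi_x$ is the Pfaffian of $S(X-x)$, where $S$ is the Gram matrix of the symplectic basis. The formulas are therefore polynomial identities with integer coefficients, and it suffices to check them in characteristic~$0$. There the sum of the $m$th powers of the roots of $\chi_x$ is $p_m=\frac12\Trd(x^m)=\sum_r(x^m)_{rr}$. Thus $p_1=\sum_rx_r$ and $p_2=\sum_rx_r^2+2\sum_{r<s}\N(x_{rs})$, and $p_3=3\sum_{r<s<t}\T(x_{rs}x_{st}x_{tr})$ when the diagonal is zero. Newton's identities give the result.
\end{proof}

\section{Biquadratic subalgebras}\label{S:biq}

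By a \emph{biquadratic algebra} we mean a tensor product of two quadratic \'etale $F$-algebras. In this section we reprove the theorem of \cite{BGT18} that $\Symm(\s)$ contains one. As in Haile's proof \cite{Hai} of Albert's theorem on algebras of degree~$4$, we look for a common zero of $c_1$ and $c_3$. For algebras without involution, Rost \cite{Ros} constructs quadratic elements from a maximal \'etale subalgebra and a generic element, and Belmans--Van den Bergh \cite[Lemma~4]{BV} express the third coefficient by an alternating trilinear form like the one below.

Call $x\in J_\Omega$ \emph{special} if $c_1(x)=c_3(x)=0$ and $c_2(x)^2\neq4c_4(x)$, that is, if $\chi_x=p(X^2)$ for a separable quadratic polynomial $p$. Then $p(x^2)=0$, and $\chi_{x^2}=p^2$ because the roots of $\chi_{x^2}$ are the squares of those of $\chi_x$. In particular $F[x^2]$ is quadratic \'etale for every special $x\in J$. For $\mu\in\Omega^\times$, let $m_\mu$ be the matrix with $\mu$ in positions $(0,3)$ and $(3,0)$ and zeros elsewhere. It is special, since $\chi_{m_\mu}=X^4-\mu^2X^2$.

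For symmetric $e$ and skew-symmetric $z$ we write $[e,z]=ez-ze=ez+\s(ez)$. If $e\in D$, this is an element of $J_\Omega$ with entries $(e_r-e_s)z_{rs}$, so Lemma~\ref{L:coeff} gives $c_1([e,z])=0$ and
\begin{equation}\label{E:c3}
c_3([e,z])=\sum_{r<s<t}(e_r-e_s)(e_s-e_t)(e_t-e_r)\,\T(z_{rs}z_{st}z_{tr}).
\end{equation}

\begin{lem}\label{L:special}
If $F$ is infinite, then $J$ contains a special element.
\end{lem}

\begin{proof}
Since $J$ is Zariski dense in $J_\Omega$, there is $a\in J$ with $\chi_a$ separable. Then $E=F[a]$ is \'etale of dimension~$4$, and by Lemma~\ref{L:model} we may assume that $E_\Omega=D$. The linear form $\tr(y)=c_1(y+\s(y))=\sum_r\T(y_{rr})$ on $A_\Omega$ is defined over $F$. For $z\in\Skew(\s)_\Omega$ and $e,f,g\in D$, set
\[
\omega_z(e,f,g)=\tr(ezfzgz)=\sum_{r,s,t}e_rf_sg_t\,\zeta_{rst},\qquad\zeta_{rst}=\T(z_{rs}z_{st}z_{tr}).
\]
Here $\zeta_{rst}=\zeta_{str}$. From $z_{sr}=-\ovl{z_{rs}}$ we get $\zeta_{rts}=-\zeta_{rst}$ and $\zeta_{rrs}=-\T(z_{rr})\N(z_{rs})=0$. Hence $\omega_z$ is alternating, and by Vandermonde's determinant, \eqref{E:c3} says that
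\[
c_3([e,z])=\omega_z(1,e,e^2).
\]
Let $\det$ be the determinant on $D$ with respect to an $F$-basis of $E$. As $\dim D=4$, there is a unique $e_z\in D$ with $\omega_z=\det(e_z,\cdot,\cdot,\cdot)$. The map $z\mapsto e_z$ is polynomial and defined over $F$, and for all $z$ we have
\[
c_3([e_z,z])=\det(e_z,1,e_z,e_z^2)=0.
\]
So the condition that $[e_z,z]$ be special is open in $z$. By density, it suffices to satisfy it over $\Omega$.

Take $z$ with zero diagonal, $z_{01}=z_{12}=z_{03}=1$, $\T(z_{20})=1$ and $z_{13}=z_{23}=0$. Then $\zeta_{012}=1$ and $\zeta_{013}=\zeta_{023}=\zeta_{123}=0$. Therefore $e_z=\mu\eps_3$ with $\mu\neq0$, and $[e_z,z]=m_{-\mu}$ is special.
\end{proof}

\begin{prop}\label{P:biq}
There is a biquadratic $F$-subalgebra of $A$ contained in $\Symm(\s)$.
\end{prop}

\begin{proof}
If $F$ is finite, then $A$ is a matrix algebra over its centre. If the centre is a field, then $\s$ is adjoint to a form that is an orthogonal sum of four lines or four planes, and the four projections span a subalgebra $F^4\simeq F^2\otimes F^2$ in $\Symm(\s)$. Otherwise $A\simeq\matr4(F)\times\matr4(F)$ with $\s(x,y)=(y^\tp,x^\tp)$, and we take the pairs $(x,x)$ with $x$ diagonal.

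Let $F$ be infinite, and let $u$ be the square of a special element of $J$. By Lemma~\ref{L:model} we may assume that $u=\diag(\alpha,\alpha,\beta,\beta)$ with $\alpha\neq\beta$. By \eqref{E:c3}, both $c_1$ and $c_3$ vanish on $[u,z]$ for every $z\in\Skew(\s)_\Omega$. One of these commutators is $m_1$. By density there is $z\in\Skew(\s)$ such that $y=[u,z]$ is special. Put $v=y^2$. For some $b,b'\in\matr2(C)$ we have
\[
y=\begin{pmatrix}0&b\\b'&0\end{pmatrix}\qquad\text{and}\qquad v=\begin{pmatrix}bb'&0\\0&b'b\end{pmatrix}.
\]
Thus $v$ commutes with $u$. Since $bb'$ and $b'b$ have the same eigenvalues, each of the two eigenvalues of $v$ occurs in both blocks. Hence the four products of a primitive idempotent of $\Omega[u]$ with one of $\Omega[v]$ are nonzero, and $F[u,v]\simeq F[u]\otimes F[v]$.
\end{proof}

\section{Construction of the Pfister form}\label{S:Pf}

This section contains the construction of \cite[Theorem~7.3]{BGT}. We verify it by the matrix computation that Tignol \cite{Tig} gives in characteristic~$2$, with signs inserted.

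Fix a biquadratic algebra $L\subseteq\Symm(\s)$. The nontrivial automorphisms of its two factors generate a group $\{\id,\gamma_1,\gamma_2,\gamma_3\}$ with fixed algebra $F$, which permutes the four primitive idempotents of $L_\Omega$ simply transitively. By Lemma~\ref{L:model} we may assume that $L_\Omega=D$ and $\gamma_i(\eps_0)=\eps_i$. From now on $\{i,j,k\}=\{1,2,3\}$, so that $\gamma_i$ also exchanges $\eps_j$ and $\eps_k$. Set
\begin{align*}
L_i&=\{\ell\in L\mid\gamma_i(\ell)=\ell\},\\
\Delta_i&=\{\ell\in L_i\mid\gamma_j(\ell)=-\ell\},\\
W_i&=\{w\in J\mid\ell w=w\gamma_i(\ell)\text{ for all }\ell\in L\}.
\end{align*}
These spaces are defined by linear conditions, so they are compatible with scalar extension and we can read off their properties over $\Omega$.

The algebra $L_i$ is quadratic \'etale, and both $\gamma_j$ and $\gamma_k$ induce its nontrivial automorphism. The space $(\Delta_i)_\Omega$ is spanned by
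\[
h_i=\eps_0+\eps_i-\eps_j-\eps_k,
\]
and $h_i^2=1$ and $h_jh_k=h_i$. So $\Delta_i$ is a line whose nonzero elements are invertible. The space $(W_i)_\Omega$ consists of the matrices in $J_\Omega$ that vanish outside the positions $(0,i)$, $(i,0)$, $(j,k)$, $(k,j)$. Hence $\dim_FW_i=2^n$ and
\[
J=L\oplus W_1\oplus W_2\oplus W_3.
\]
For $w\in W_i$ we have $w^2=\N(w_{0i})(\eps_0+\eps_i)+\N(w_{jk})(\eps_j+\eps_k)\in L_i$. We obtain a quadratic map $\vf_i\colon W_i\to\Delta_i$ by setting
\begin{equation}\label{E:phi}
\vf_i(w)=\gamma_j(w^2)-w^2=\bigl(\N(w_{jk})-\N(w_{0i})\bigr)h_i.
\end{equation}
Note that $\vf_i(w)=0$ if and only if $w^2\in F$. We write $x*y=xy+yx$.

\begin{lem}\label{L:comp}
If $x\in W_1$ and $y\in W_2$, then $x*y\in W_3$ and $\vf_3(x*y)=\vf_1(x)\vf_2(y)$.
\end{lem}

\begin{proof}
The first claim holds because $x*y=xy+\s(xy)$ and $\gamma_1\gamma_2=\gamma_2\gamma_1=\gamma_3$. With $a=x_{01}$, $b=x_{23}$, $c=y_{02}$ and $d=y_{13}$, we have
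\begin{equation}\label{E:prod}
(x*y)_{03}=ad+cb\qquad\text{and}\qquad(x*y)_{12}=d\ovl b+\ovl ac.
\end{equation}
The cross terms in the norms of these entries are $\T(ad\,\ovl b\,\ovl c)$ and $\T(d\,\ovl b\,\ovl c\,a)$, which are equal. Therefore
\[
\N(d\ovl b+\ovl ac)-\N(ad+cb)=\bigl(\N(b)-\N(a)\bigr)\bigl(\N(d)-\N(c)\bigr),
\]
and \eqref{E:phi} gives the formula.
\end{proof}

Choose $v_1\in W_1$ and $v_2\in W_2$ such that $\delta_1=\vf_1(v_1)$ and $\delta_2=\vf_2(v_2)$ are nonzero, and put $\delta_3=\delta_1\delta_2\in\Delta_3$. By \eqref{E:phi}, each
\[
q_i=\delta_i^{-1}\vf_i\colon W_i\to F
\]
is a nonsingular quadratic form.

\begin{prop}\label{P:Pf}
The forms $q_1,q_2,q_3$ are isometric $n$-fold Pfister forms.
\end{prop}

\begin{proof}
We use Kaplansky's trick. By Lemma~\ref{L:comp}, $q_3(x*y)=q_1(x)q_2(y)$. So the maps $f\colon W_1\to W_3$, $x\mapsto x*v_2$, and $g\colon W_2\to W_3$, $y\mapsto v_1*y$, preserve the forms. They are bijective, since the forms are nonsingular of equal dimension. The rule $f(x)\cdot g(y)=x*y$ makes $W_3$ an algebra with identity $v_1*v_2$ on which $q_3$ is multiplicative. By Hurwitz's theorem \cite[(33.17), (33.18)]{BOI}, a nonsingular multiplicative quadratic form on a unital algebra of dimension $2$, $4$ or $8$ is the norm of a quadratic \'etale, quaternion or octonion algebra. Thus $q_3$ is an $n$-fold Pfister form.
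\end{proof}

\section{Decomposability}\label{S:dec}

Keeping the notation of Section~\ref{S:Pf}, we show that $(A,\s)$ is totally decomposable exactly when $q_1$ is hyperbolic. We begin with the identity announced in the introduction.

\begin{lem}\label{L:key}
Let $x\in J$ and $\tau,\nu\in F$ satisfy $x^2=\tau x-\nu$ and $\chi_x=(X^2-\tau X+\nu)^2$. Write $x=\ell+w_1+w_2+w_3$ with $\ell\in L$ and $w_i\in W_i$, and set $\lambda_i=\ell+\gamma_i(\ell)-\tau$. Then
\[
\lambda_i\in\Delta_i\qquad\text{and}\qquad\vf_i(w_i)=\lambda_j\lambda_k.
\]
\end{lem}

\begin{proof}
We have $\ell=\diag(x_0,x_1,x_2,x_3)$ and $x_0+x_1+x_2+x_3=c_1(x)=2\tau$. Hence $\lambda_i=(x_0+x_i-\tau)h_i$, which proves the first claim. For the second we may assume by symmetry that $i=1$. Put $N_{rs}=\N(x_{rs})$. The first two diagonal entries of $x^2=\tau x-\nu$ and the formula for $c_2(x)$ give
\begin{align*}
x_0^2+N_{01}+N_{02}+N_{03}&=\tau x_0-\nu,\\
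x_1^2+N_{01}+N_{12}+N_{13}&=\tau x_1-\nu,\\
\textstyle\sum_{r<s}x_rx_s-\sum_{r<s}N_{rs}&=\tau^2+2\nu.
\end{align*}
Adding the three equations, we find
\begin{align*}
N_{23}-N_{01}&=x_0^2+x_1^2+\textstyle\sum_{r<s}x_rx_s-\tau(x_0+x_1)-\tau^2\\
&=(x_0+x_2-\tau)(x_0+x_3-\tau)+(x_1+\tau)\bigl(\textstyle\sum_rx_r-2\tau\bigr).
\end{align*}
The last summand is zero. Multiplying by $h_1=h_2h_3$ yields $\vf_1(w_1)=\lambda_2\lambda_3$.
\end{proof}

\begin{lem}\label{L:V}
If $(A,\s)$ is totally decomposable, then there are a subspace $V\subseteq J$ with $\dim_FV\geq3$, a linear form $\tau$ on $V$ and a map $\nu\colon V\to F$ such that, for all $x\in V$,
\[
x^2=\tau(x)x-\nu(x)\qquad\text{and}\qquad\chi_x=\bigl(X^2-\tau(x)X+\nu(x)\bigr)^2.
\]
\end{lem}

\begin{proof}
It suffices to write $A=Q\otimes B$ over the centre, where $Q$ is a quaternion algebra, $B$ is $\s$-stable, and $\s|_B$ has the same type as $\s$. Indeed, $(B,\s|_B)$ then has capacity~$2$, and $V=\Symd(\s|_B)$ has dimension $3$, $4$ or $6$ by \cite[(2.6), (2.17)]{BOI}. For $x\in V$, let $X^2-\tau(x)X+\nu(x)$ be the polynomial $\chi_x$ computed in $B$. It annihilates $x$. Its square is the polynomial $\chi_x$ computed in $A$, because the same relation holds for reduced characteristic polynomials.

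For $n=2$ any total decomposition has the required form. For involutions of the first kind, recall from \cite[(2.23)]{BOI} that tensoring with an orthogonal involution preserves the type, and that in characteristic~$2$ a product of two symplectic involutions is symplectic. So if some factor of a total decomposition is orthogonal, we take it for $Q$. If all factors are symplectic and $\car F=2$, we take any one of them. In the remaining case, choose an invertible pure quaternion $a$ in one factor and anticommuting invertible pure quaternions $b,c$ in another. Then $ab$ and $c$ generate a $\s$-stable quaternion algebra $Q$, and $\s|_Q$ is orthogonal because it fixes $ab\notin F$. In each case $B$ is the centraliser of $Q$.
\end{proof}

\begin{prop}\label{P:dec-iso}
If $(A,\s)$ is totally decomposable, then $q_1$ is hyperbolic.
\end{prop}

\begin{proof}
Suppose not. Isotropic Pfister forms are hyperbolic \cite[(9.10)]{EKM}, so by Proposition~\ref{P:Pf} all three maps $\vf_i$ are anisotropic. Take $V$ and $\tau$ as in Lemma~\ref{L:V}. Lemma~\ref{L:key} provides linear maps $w_i\colon V\to W_i$ and $\lambda_i\colon V\to\Delta_i$ with $\vf_i(w_i(x))=\lambda_j(x)\lambda_k(x)$ for all $x\in V$. Let $H_i=\ker\lambda_i$, which has codimension at most~$1$ in $V$. Since $\vf_i$ is anisotropic and the nonzero elements of $\Delta_j$ are invertible,
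\[
H_j\cup H_k=\ker w_i.
\]
A union of two subspaces is a subspace only if one contains the other. Hence $H_1,H_2,H_3$ are totally ordered by inclusion. The smallest of them, say $H$, has dimension at least~$2$, and all the maps $\lambda_i$ and $w_i$ vanish on it.

Every $x\in H$ therefore lies in $L$ and satisfies $\gamma_i(x)=\tau(x)-x$ for $i=1,2,3$. Then $x=\gamma_1\gamma_2\gamma_3(x)=\tau(x)-x$, so $x$ is fixed by each $\gamma_i$. Thus $H\subseteq F$, a contradiction.
\end{proof}

For the converse we obtain a first quaternion factor from an element of $W_1$ with square in $F^\times$, as in \cite[Proposition~7.6]{BGT}. Lemma~\ref{L:comp} then supplies the second factor.

\begin{prop}\label{P:iso-dec}
If $q_1$ is hyperbolic, then $(A,\s)$ is totally decomposable.
\end{prop}

\begin{proof}
We first find $x\in W_1$ with $x^2\in F^\times$. If there is none, then every isotropic vector of $q_1$ has square zero. Take a basis $(a_r,b_r)_{1\leq r\leq2^{n-1}}$ of $W_1$ with $q_1\bigl(\sum_r(\alpha_ra_r+\beta_rb_r)\bigr)=\sum_r\alpha_r\beta_r$. For $r\neq s$, the vectors
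\[
a_r,\quad b_r,\quad a_r+a_s,\quad b_r+b_s,\quad a_r+b_s,\quad a_r+b_r+a_s-b_s
\]
are isotropic. Squaring them gives $a_r^2=b_r^2=0$, $a_r*a_s=b_r*b_s=a_r*b_s=0$ and $a_r*b_r=a_s*b_s$. (For $n=1$ only the first two vectors occur.) Hence $w^2=q_1(w)\,(a_1*b_1)$ for all $w\in(W_1)_\Omega$. But the matrix $w$ with $w_{01}=w_{23}=1$ has $q_1(w)=0$ and $w^2=1$. So $x$ exists.

For $w\in W_2$, the element $y=x*w\in W_3$ commutes with $x$, because $x^2$ is central. By Lemma~\ref{L:comp} we have $\vf_3(y)=0$, so $y^2=\N(y_{03})\in F$. The quadratic form $w\mapsto\N\bigl((x*w)_{03}\bigr)$ is nonzero over $\Omega$: by \eqref{E:prod}, it takes the value $\N(x_{01})=x^2$ when $w_{02}=0$ and $w_{13}=1$. It is therefore nonzero on $W_2$, and we may choose $w$ such that $y^2\in F^\times$.

Conjugation by $x$ is trivial on $L_1$ and nontrivial on $L_3$, and the reverse holds for $y$. Hence
\[
Q=L_3\oplus L_3x\qquad\text{and}\qquad Q'=L_1\oplus L_1y
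\]
are quaternion $F$-algebras that centralise each other. They are $\s$-stable, being generated by symmetric elements. Thus $A=Q\otimes_FQ'\otimes_FR$, where the centraliser $R$ of $QQ'$ is $\s$-stable of dimension $2^{n-1}$. For $n\leq2$ the algebra $R$ is the centre of $A$, and for $n=3$ it is a quaternion algebra. In either case $(A,\s)$ is totally decomposable.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose $L$ by Proposition~\ref{P:biq} and set $\Pf_\s=q_1$. This is an $n$-fold Pfister form by Proposition~\ref{P:Pf}. For a field extension $F'/F$, the construction of Section~\ref{S:Pf}, applied to $L_{F'}\subseteq A_{F'}$ with the same vectors $v_1,v_2$, yields $(q_1)_{F'}$. By Propositions~\ref{P:dec-iso} and~\ref{P:iso-dec} over $F'$, this form is hyperbolic if and only if $(A,\s)_{F'}$ is totally decomposable.

For uniqueness, let $\pi$ and $\pi'$ be $n$-fold Pfister forms that are hyperbolic over the same extensions of $F$. If they are hyperbolic over $F$, they are isometric. Otherwise both are anisotropic, and $\pi'$ is hyperbolic over the function field of $\pi$. In this situation the Subform Theorem \cite[(22.5)]{EKM} states that $ab\pi$ is a subform of $\pi'$ for all nonzero values $a$ of $\pi$ and $b$ of $\pi'$. Taking $a=b=1$ gives $\pi\simeq\pi'$.
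\end{proof}

\begin{rem}
By uniqueness, $\Pf_\s$ is independent of $L$, commutes with scalar extension, and is the discriminant Pfister form of \cite{BGT}. Since $L$ was arbitrary in Sections~\ref{S:Pf} and~\ref{S:dec}, the proofs also recover \cite[Theorem~7.8]{BGT}: if $(A,\s)$ is totally decomposable, then every biquadratic algebra $L\subseteq\Symm(\s)$ has the form $(L\cap Q)\otimes(L\cap Q')$ for two commuting $\s$-stable quaternion $F$-subalgebras $Q$ and $Q'$.
\end{rem}

\end{document}
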